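\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\eps{\epsilon}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\E{{\bf E}}
\def\F{{\mathbb F}}
\def\edges{{\cal E}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\ex}{ex}

\title{Consistency of maximum parsimony for genome rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze maximum parsimony for gene order data. A genome with $N$ genes
evolves along a tree by random inversions and transpositions, with order $N$
events on every edge. Inversion parsimony selects the tree that explains the
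genomes at the leaves with the fewest inversions. We prove that this criterion
is statistically consistent as $N\to\infty$ for every tree and all positive edge
lengths: each tree that misses a true split loses by a margin linear in $N$. The
same holds for the double-cut-and-join distance. In particular, these criteria
have no Felsenstein zone.

The result covers edges so long that the parsimony score is far below the true
number of events. The main step shows that the score of the true tree still
equals minus the log-likelihood of the data, in base $N$ and under a suitable
reference measure, up to $o(N)$. The choice of distance matters. We show that
breakpoint parsimony is inconsistent in the same model, already on four leaves
with arbitrarily short edges.
\end{abstract}

\section{Introduction}

Inversions and transpositions change the order of the genes on a chromosome, and
the resulting gene orders are used to infer phylogenies. The standard criterion
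is {\em parsimony}. One looks for a tree, and for genomes at its internal
vertices, that minimize the sum of the distances along the edges. Sankoff and
Blanchette \cite{SB} used the {\em breakpoint distance}. Later methods
\cite{BP,MSTL} use the {\em inversion distance} of Hannenhalli and Pevzner
\cite{HP}. A common relaxation of the latter is the {\em double-cut-and-join}
(DCJ) distance \cite{YAF}.

The first statistical question about such a criterion is whether it is
{\em consistent}, that is, whether it selects the true tree when there is enough
data. For sequence data the answer is negative. Felsenstein \cite{Fel} showed
that parsimony joins long branches that do not belong together. For gene orders,
simulations favor inversions over breakpoints \cite{MSTL}, and there is a theory
of corrected pairwise distances \cite{WW,WWMJR}. But as far as we know, the
consistency of gene order parsimony has not been decided for any of the three
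distances when the number of events is proportional to the number $N$ of genes.

The closest results concern the value of the score on the smallest trees.
\begin{itemize}
\item
Berestycki and Durrett \cite{BD} studied two genomes. For the random
transposition walk on permutations, and for the cycle bound on the inversion
distance, they showed that the distance follows the true number of events up to
$N/2$ events and falls behind it afterwards.
\item
Jamshidpey and Sankoff \cite{JS} studied stars. They showed that the score
follows the true number of events as long as each edge carries at most $cN$
events, where $c<1/4$, and that this fails on sufficiently long edges.
\end{itemize}
So parsimony underestimates long edges. In sequence data this is the cause of
long branch attraction. On the other hand, a rearrangement rarely creates an
adjacency that has occurred elsewhere in the tree, and parsimony behaves well for
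characters with many states \cite{SP,MS}. These observations point in opposite
directions. Does gene order parsimony have a Felsenstein zone?

We show that the answer depends on the distance. Inversion parsimony and DCJ
parsimony are consistent on every tree and for all positive edge lengths. This
remains true when the data are produced by transpositions, or by a mixture of
operations that varies from edge to edge. Breakpoint parsimony is not consistent.
The second result shows that the rarity of repeated adjacencies cannot by itself
explain the first. The adjacencies of an ancestor have to fit together, so they
cannot be optimized one at a time.

The proof compares parsimony with likelihood. Give a choice of ancestors of total
DCJ length $\ell$ the weight $N^{-\ell}$. We show that on the true tree the sum
of these weights exceeds its largest term by a factor of only $N^{o(N)}$. Thus
whenever there are many ways to explain the data, there is also a correspondingly
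shorter way. It follows that the score of the true tree is essentially the
shortest possible description length of the data. A wrong tree has to use order
$N$ adjacencies twice, and such repetitions can be compressed. If its score were
as small as that of the true tree, the data would have a description that is too
short.

The argument is divided as follows.
\begin{itemize}
\item
Section \ref{sec:def} defines the model and states the theorems.
\item
Section \ref{sec:ref} replaces the model by a symmetric reference measure. This
costs a factor $e^{O(N)}$, which is harmless because our bad events are much
rarer than that.
\item
Section \ref{sec:count} is the core of the paper. It attaches a sparse matrix to
the true ancestors. The nullity of this matrix bounds the weight of all other
choices of ancestors, and its matching deficiency produces a shorter choice.
Appendix \ref{app:rank} shows that the nullity exceeds the deficiency by at most
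$o(N)$.
\item
Section \ref{sec:inv} passes from the DCJ distance to the inversion distance, and
Section \ref{sec:wrong} proves consistency.
\item
The counterexample for breakpoints is in Appendix \ref{app:bp}.
\end{itemize}

\section{Definitions and main results} \label{sec:def}

All trees have leaf set $\{1,\ldots,n\}$ and internal degrees at least $3$. We
write $\edges(T)$ for the edges of $T$. Deleting an edge divides the leaves into
two sets, which form the {\em split} of that edge. The number $n\geq 4$ is fixed
and $N\to\infty$.

Each of the $N$ genes has two ends. We call the $2N$ ends {\em points}, and we
let $\Gamma$ be the perfect matching that pairs the two ends of each gene. Below,
{\em matching} always means a perfect matching of the points. There are
$M=(2N-1)!!$ matchings. For two matchings $x,y$, the multigraph $x\cup y$ is a
disjoint union of alternating cycles, where a common pair counts as a cycle of
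length $2$. Let $\cyc(x,y)$ be the number of these cycles.

\begin{Definition}
A {\em genome} is a matching $x$ with $\cyc(\Gamma,x)=1$, that is, a signed
circular order of the genes. Its pairs are its {\em adjacencies}. An
{\em inversion} cuts two adjacencies and rejoins the four points in the only other
way that gives a genome. We write $\inv(x,y)$ for the least number of inversions
that turn the genome $x$ into the genome $y$. The {\em DCJ distance} of two
matchings is
\[
d(x,y)=N-\cyc(x,y),
\]
and their {\em breakpoint distance} is $|x\setminus y|$.
\end{Definition}

Cutting and rejoining two pairs of $x$ changes $\cyc(x,y)$ by at most one. Hence
$d\leq\inv$ on genomes.

\begin{Definition}
An {\em assignment} $X$ on a tree $T$ places a matching $X_v$ at every vertex
$v$. Its {\em length} is
\[
\len(X)=\sum_{uv\in\edges(T)}d(X_u,X_v).
\]
Let $D$ be a list of matchings indexed by the leaves. The {\em DCJ score}
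$s_T(D)$ is the least length of an assignment that extends $D$. If $D$ consists
of genomes, the {\em inversion score} $S_T(D)$ and the {\em breakpoint score}
$B_T(D)$ are the minima of $\sum_{uv}\inv(X_u,X_v)$ and of
$\sum_{uv}|X_u\setminus X_v|$ over all extensions of $D$ by genomes.
\end{Definition}

{\bf The model.}
Fix a tree $T$ and a length $\lambda_e>0$ for every edge, and put
$\Lambda=\sum_e\lambda_e$. An arbitrary genome is placed at an arbitrary root
vertex and evolves away from it. Edge $e$ carries an independent Poisson number
of events, with mean $\lambda_eN$. An event chooses $j\in\{2,3\}$, with
probabilities that may depend on $e$. It cuts a uniformly random set of $j$
adjacencies and rejoins the $2j$ points so as to obtain a different genome. The
rule for rejoining is arbitrary. It may depend on the edge, on the current genome
and on independent randomness. For $j=2$ the event is an inversion, and $j=3$
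includes transpositions and inverted transpositions of segments. So the model
contains the Nadeau--Taylor model \cite{NT} and its generalization by Wang and
Warnow \cite{WW}. We write $X$ for the resulting assignment and $D$ for its
restriction to the leaves.

\begin{Theorem} \label{thm:main}
With probability tending to $1$ the following holds. For every edge $e$ of $T$
and every tree $T'$ that does not have the split of $e$,
\[
S_{T'}(D)\geq S_T(D)+\frac{\gamma_eN}{13}
\quad\mbox{and}\quad
s_{T'}(D)\geq s_T(D)+\frac{\gamma_eN}{13},
\qquad\mbox{where }\gamma_e=\lambda_e\exp(-9\Lambda).
\]
In particular, if $T$ is binary then it is the unique most parsimonious tree,
both for the inversion distance and for the DCJ distance.
\end{Theorem}

The theorem does not extend to breakpoints.

\begin{Proposition} \label{prop:bp}
Let $T$ be the four-leaf tree $12|34$, and let all events be inversions. Give the
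edges at leaves $1,2$ length $\lambda$, the edges at leaves $3,4$ length $\eta$,
and the internal edge length $\eta^3$. Root $T$ at the neighbor of $3$ and $4$.
For every $\lambda>0$ and every sufficiently small $\eta>0$ there is $c>0$ such
that, with probability tending to $1$,
\[
B_{13|24}(D)\leq B_T(D)-cN.
\]
\end{Proposition}

Here the two long branches belong together, and the breakpoint criterion prefers
to separate them. This is the reverse of the error in Felsenstein's example.

\section{A reference measure} \label{sec:ref}

We write $A\preceq B$ if $A\leq C^NB$ for a constant $C$ that depends only on $n$
and the edge lengths. For example, $N^N\preceq M\preceq N^N$.

The permutations of the points act on pairs of matchings. Suppose that
$\cyc(x,y)=a$. An alternating cycle of length $2\ell$ has $2\ell\leq 2^\ell$
automorphisms that preserve both matchings. So the stabilizer of $(x,y)$ has size
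at most $2^Na!$, and
\begin{equation} \label{eq:orbit}
|\mbox{orbit of }(x,y)|\succeq N^{2N-a}.
\end{equation}

Fix $x$ and build $y$ one pair at a time, always matching the first free point.
When $2i+2$ points are free, exactly one of the $2i+1$ choices closes a cycle of
$x\cup y$. Therefore
\[
z:=\sum_yN^{-d(x,y)}=\prod_{i=0}^{N-1}\Big(1+\frac{2i}{N}\Big)\in[1,3^N].
\]
For any tree $T$ we can now define a probability measure on assignments by
\[
\mu_T(X)=\frac{N^{-\len(X)}}{Mz^{|\edges(T)|}}.
\]
It is obtained by placing a uniform matching at any one vertex and running the
symmetric Markov kernel $N^{-d(x,y)}/z$ away from that vertex.

Renaming the points changes none of the scores. We therefore apply a uniformly
random renaming to the output of the model, which makes $\Gamma$ random as well.
Let $\P$ be the resulting law of $(\Gamma,X)$. Let $\Q$ be the law under which
$X\sim\mu_T$ and $\Gamma$ is an independent uniform matching.

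\begin{Lemma} \label{lem:dom}
For all $\Gamma$ and $X$ we have $\P(\Gamma,X)\preceq\Q(\Gamma,X)$.
\end{Lemma}

\begin{proof}
Let $R_e$ be the kernel on all matchings that cuts pairs as an event on $e$ does
and then rejoins the points uniformly. There are at most $15$ ways to rejoin, so
the kernel of an event is at most $15R_e$ entrywise. The kernel of the whole edge
is then at most
\[
\sum_{t\geq0}\exp(-\lambda_eN)\frac{(15\lambda_eN)^t}{t!}R_e^t
=\exp(14\lambda_eN)\,K_e,
\]
where $K_e$ is a Markov kernel that commutes with permutations of the points. The
probability measure $K_e(x,y)/M$ on pairs is constant on orbits. By
(\ref{eq:orbit}), $K_e(x,y)\preceq N^{-d(x,y)}$. So, given the renaming, the
probability of an assignment $X$ is $\preceq N^{-\len(X)}$.

The pair formed by $\Gamma$ and the root genome is uniform on an orbit with
$a=1$. Using (\ref{eq:orbit}) again, we get
$\P(\Gamma,X)\preceq M^{-2}N^{-\len(X)}\preceq\Q(\Gamma,X)$.
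\end{proof}

Call a sequence of events {\em negligible} if, for every constant $K$, its
$\Q$-probability is at most $\exp(-KN)$ for all large $N$. By Lemma
\ref{lem:dom}, the $\P$-probability of a negligible event tends to $0$. Our first
example is the appearance of many adjacencies in two places of the tree but not
in between.

\begin{Lemma} \label{lem:repeat}
Let $T'$ be any tree, and let $w$ be an internal vertex on the path between the
leaves $a$ and $b$. Then, uniformly in $j\geq0$,
\[
\mu_{T'}\big(|(X_a\cap X_b)\setminus X_w|\geq j\big)\preceq N^{-j/3}.
\]
\end{Lemma}

\begin{proof}
Condition on $X_w$, which makes $X_a$ and $X_b$ independent. Put
$i=\lceil j/3\rceil$. Call a set of $i$ disjoint pairs {\em scattered} if its
$2i$ points lie in $2i$ different pairs of $X_w$. On the event in question,
$X_a\cap X_b$ contains a scattered set. Indeed, we may choose one greedily from
$(X_a\cap X_b)\setminus X_w$, since each chosen pair excludes at most two others.
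In particular we may assume that $2i\leq N$.

The number of scattered sets is $2^iN!/((N-2i)!\,i!)\succeq N^i$. The stabilizer
of $X_w$ acts transitively on them and preserves the conditional law of $X_a$.
Since $X_a$ has only $2^N$ subsets, it contains a given scattered set with
probability $\preceq N^{-i}$. Now sum over the scattered subsets of $X_b$, of
which there are at most $2^N$.
\end{proof}

\section{Counting and shortening assignments} \label{sec:count}

Define
\[
G(D)=\sum_{X'}N^{-\len(X')},
\]
where $X'$ runs over the assignments on $T$ that extend $D$. The largest term of
this sum is $N^{-s_T(D)}$. The probability of observing $D$ under $\mu_T$ is
\begin{equation} \label{eq:lik}
\mu_T(D)=\frac{G(D)}{Mz^{|\edges(T)|}}.
\end{equation}
The goal of this section is the following estimate.

\begin{Theorem} \label{thm:term}
For every $\eps>0$, outside a negligible event,
\[
G(D)\leq N^{-s_T(D)+\eps N}.
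\]
\end{Theorem}

We will bound both $G(D)$ and $s_T(D)$ in terms of the assignment $X$ that
produced $D$.

\begin{Definition}
A {\em slot} of $X$ is a pair $(v,\alpha)$, where $v$ is an internal vertex and
$\alpha\in X_v$. A {\em face} of the edge $uv$ is a cycle of $X_u\cup X_v$. Faces
of different edges are regarded as different. A face of $uv$ {\em contains} the
slot $(w,\alpha)$ if $w\in\{u,v\}$ and $\alpha$ lies on the cycle.

For a set $U$ of slots, let $\partial U$ be the set of faces that contain a slot
of $U$. The {\em deficiency} of $X$ is
\[
\dfc(X)=\max_U\big(|U|-|\partial U|\big).
\]
The {\em nullity} $\nul(X)$ is the dimension of the space of $\F_2$-valued
functions on the slots that sum to zero on every face.
\end{Definition}

The deficiency measures how much $X$ can be shortened.

\begin{Lemma} \label{lem:short}
If $X$ extends $D$, then $s_T(D)\leq\len(X)-\dfc(X)$.
\end{Lemma}

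\begin{proof}
Let $U$ attain the deficiency. Put $U_v=\{\alpha:(v,\alpha)\in U\}$, which is
empty if $v$ is a leaf. Root $T$ at a leaf $\rho$ and set $X'_\rho=X_\rho$. Going
away from the root, we define matchings $X'_v\supseteq X_v\setminus U_v$.

Let $u$ be the parent of $v$. In the multigraph $X'_u\cup(X_v\setminus U_v)$, the
points covered by $U_v$ have degree $1$ and all other points have degree $2$. So
this multigraph consists of cycles and of exactly $|U_v|$ paths. Form $X'_v$ from
$X_v\setminus U_v$ by pairing the two ends of each path.

This closes $|U_v|$ cycles of $X'_u\cup X'_v$. In addition, every face of $uv$
that is not in $\partial U$ is already a cycle of $X'_u\cup(X_v\setminus U_v)$.
Summing over the edges, the number of faces of $X'$ exceeds that of $X$ by at
least $|U|-|\partial U|$. As $X'$ extends $D$, the lemma follows.
\end{proof}

To count the alternatives to $X$ we need a bound on quadruples of matchings. Its
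proof is the usual device, from the enumeration of maps on surfaces, of deleting
a spanning forest of the dual graph.

\begin{Lemma} \label{lem:four}
Consider quadruples of matchings $(x_i)_{i\in{\mathbb Z}/4}$ such that
$\sum_i\cyc(x_i,x_{i+1})=F$ and $\bigcup_ix_i$ has $s$ connected components.
Their number is $\preceq N^{4N-F+s}$.
\end{Lemma}

\begin{proof}
Say that a cycle of $x_i\cup x_{i+1}$ has {\em type} $\{i,i+1\}$. Form a
multigraph whose nodes are the $F$ cycles. For every $i$, each pair of $x_i$
links the two cycles, of types $\{i-1,i\}$ and $\{i,i+1\}$, on which it lies. The
four cycles through a point are connected by the four pairs at that point. Hence
this multigraph has $s$ components. Choose a rooted spanning tree in each of
them. These trees have $F-s$ links in total.

Erase the $F-s$ corresponding pairs from their matchings. When erasing a pair of
$x_i$, mark its two points, in $x_i$, with the type of the cycle at the child end
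of the link. Record the marks and the $4N-F+s$ remaining pairs. There are at most
$3^{8N}(2N)^{4N-F+s}$ possible records. It remains to show that the record
determines the quadruple.

We restore pairs by the following rule. Take a point $p$ whose $x_i$-pair is
missing and has mark $\{i,j\}$. Walk from $p$ along known pairs of
$x_j,x_i,x_j,\ldots$ until the next pair is missing. If that missing pair is the
$x_i$-pair of a point $p'$ and has mark $\{i,j\}$, restore $\{p,p'\}$ to $x_i$.

The rule makes no mistakes. The walk stays on one cycle of type $\{i,j\}$, and
this cycle is the child end of only one link. The rule also applies as long as
some pair is missing. To see this, take a missing link that is farthest from its
root. All other pairs on its child cycle are known.
\end{proof}

\begin{Lemma} \label{lem:count}
Under $\mu_T$ we have $\E\big[G(D)\,N^{\len(X)-\nul(X)}\big]\preceq1$.
\end{Lemma}

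\begin{proof}
We must show that
\begin{equation} \label{eq:pairs}
\sum_{X,X'}N^{-\len(X')-\nul(X)}\preceq M,
\end{equation}
where the sum is over pairs of assignments that agree at the leaves. The
{\em profile} of such a pair consists of the numbers
\[
a_v=\cyc(X_v,X'_v),\qquad k_e=\cyc(X_u,X_v),\qquad k'_e=\cyc(X'_u,X'_v)
\]
for all vertices $v$ and edges $e=uv$, together with the number $c_e$ of
components of $X_u\cup X_v\cup X'_v\cup X'_u$. Note that $a_v=N$ at the leaves.
There are only polynomially many profiles, so we may fix one. Put
\[
r=\sum_{v\ \mathrm{internal}}(N-a_v)-\sum_e(k_e-c_e).
\]

We first count the pairs with this profile. Root $T$ at a leaf, where there are
$M$ choices. Let $e=uv$ with $u$ the parent, and suppose that $(X_u,X'_u)$ has
been chosen. The number of choices of $(X_v,X'_v)$ with the prescribed
$a_v,k_e,k'_e,c_e$ is the same for all pairs in the orbit of $(X_u,X'_u)$. Apply
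Lemma \ref{lem:four} to $(X_u,X_v,X'_v,X'_u)$ and divide by the bound
(\ref{eq:orbit}). This shows that the number of choices is
\[
\preceq N^{4N-(a_u+a_v+k_e+k'_e)+c_e-(2N-a_u)}
=N^{(N-k'_e)+(N-a_v)-(k_e-c_e)}.
\]
Since $\len(X')=\sum_e(N-k'_e)$, the sum of $N^{-\len(X')}$ over the pairs with
this profile is $\preceq MN^r$.

To obtain (\ref{eq:pairs}) it now suffices to prove that $\nul(X)\geq r$ for
every such pair. Let $Y$ be the space of $\F_2$-valued functions $y$ on the slots
of $X$ such that
\[
\sum_{\alpha\in X_v,\ \alpha\ \mathrm{on}\ C}y(v,\alpha)=0
\]
for every internal vertex $v$ and every cycle $C$ of $X_v\cup X'_v$. Its
dimension is $\sum_{v\ \mathrm{internal}}(N-a_v)$.

Let $e=uv$, and let $K$ be one of the $c_e$ components. Add up the equations of
the faces of $e$ that lie in $K$. The result involves exactly the slots at $u$
and $v$ that lie in $K$. Now $K$ is a union of cycles of $X_u\cup X'_u$, and also
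a union of cycles of $X_v\cup X'_v$. So this sum vanishes identically on $Y$.
Thus the $k_e$ face equations of $e$ have rank at most $k_e-c_e$ on $Y$. Summing
over $e$ gives $\nul(X)\geq r$.
\end{proof}

The last ingredient links the two preceding bounds. It is proved in Appendix
\ref{app:rank}.

\begin{Lemma} \label{lem:rank}
For every $\eps>0$, the event $\nul(X)\geq\dfc(X)+\eps N$ is negligible.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:term}]
By Lemma \ref{lem:count} and Markov's inequality, outside a negligible event,
\[
G(D)\leq N^{-\len(X)+\nul(X)+\eps N/2}.
\]
By Lemma \ref{lem:rank} we may also assume that $\nul(X)\leq\dfc(X)+\eps N/2$.
Lemma \ref{lem:short} then gives the theorem.
\end{proof}

\section{From matchings to genomes} \label{sec:inv}

An assignment that attains $s_T(D)$ may use matchings that are not genomes.
Moreover, $\inv$ may exceed $d$. In this section we show that both defects cost
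only $o(N)$. The reason is that the DCJ score does not refer to $\Gamma$, which
is independent of $X$ under $\Q$.

\begin{Lemma} \label{lem:cycles}
Fix $\Delta$, $L$ and $\delta>0$. Let $H$ be a multigraph on the points that is
determined by $X$ and has maximum degree at most $\Delta$. The following event is
negligible: the multigraph $H\cup\Gamma$ has at least $\delta N$ vertex-disjoint
cycles, each of length at most $L$ and each using an edge of $\Gamma$.
\end{Lemma}

\begin{proof}
Condition on $X$. A potential cycle with $i\geq1$ edges of $\Gamma$ can be
traversed so that its last step is such an edge. Hence there are at most
$L(\Delta+1)^L(2N)^i$ potential cycles of this kind. Any $m$ given disjoint pairs
belong to $\Gamma$ with probability at most $(N-m)!/N!\leq(3/N)^m$. So the
expected number of families of $j$ disjoint cycles is at most $A^j/j!$, where
$A=L^2(6\Delta+6)^L$. Take $j=\lceil\delta N\rceil$.
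\end{proof}

For genomes $x,y$, let $h(x,y)$ be the largest number of disjoint arcs of the
circle $\Gamma\cup x$ such that each arc contains all the points of some cycle of
$x\cup y$ of length at least $4$. We use the following consequence of the
Hannenhalli--Pevzner theorem \cite{HP}:
\begin{equation} \label{eq:hp}
\inv(x,y)\leq d(x,y)+h(x,y)+2.
\end{equation}
Indeed, cut the circle at one gene. Their theorem bounds the inversion distance
by $d(x,y)+1$ plus the number of hurdles. With at most one exception the hurdles
are minimal hurdles. These span disjoint intervals, and each contains a cycle of
length at least $4$.

\begin{Proposition} \label{prop:inv}
For every $\eps>0$ we have $S_T(D)\leq s_T(D)+\eps N$ with $\P$-probability
tending to $1$.
\end{Proposition}

\begin{proof}
Choose an assignment $X'$ that attains $s_T(D)$, by a rule that depends only on
$D$. Fix an integer $K$, and apply Lemma \ref{lem:cycles} with
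$H=\bigcup_vX'_v$, $L=2K$ and $\delta=1/K$. We work outside its negligible event.
Put $m=2N/K$.

For every $v$, the multigraph $\Gamma\cup X'_v$ has at most $N/K$ cycles of
length at most $2K$, and at most $N/K$ longer ones. Cutting two pairs of $X'_v$
on different cycles and rejoining them crosswise merges these cycles. So at most
$m$ such steps turn $X'_v$ into a genome $X''_v$, which has at most $2m$ new
pairs. The leaves are already genomes and are left unchanged. For every edge
$uv$,
\[
d(X''_u,X''_v)\leq d(X'_u,X'_v)+2m.
\]

Consider a family of arcs that attains $h(X''_u,X''_v)$. At most $N/K$ of the
arcs have more than $2K$ points, and at most $8m$ contain a point of a new pair
of $X''_u$ or $X''_v$. Take any other arc, together with its cycle $C$. Both are
subgraphs of $H\cup\Gamma$. Between the first and the last point of $C$ on the
arc there is an edge of $\Gamma$. After this edge is deleted, the two parts of
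the arc are still joined through $C$. So the edge lies on a cycle of
$H\cup\Gamma$ that uses only points of the arc. It follows that there are at most
$N/K$ arcs of this last kind.

Thus $h(X''_u,X''_v)\leq9m$, and (\ref{eq:hp}) gives
$S_T(D)\leq s_T(D)+|\edges(T)|(11m+2)$. Now take $K$ large.
\end{proof}

\section{The score of a wrong tree} \label{sec:wrong}

We first show that every edge of $T$ leaves a trace in the data.

\begin{Definition}
The data $D$ has $m$ {\em witnesses} for a split $A|B$ if there are distinct
pairs $\alpha_1,\ldots,\alpha_m$ common to all leaves in $A$, and distinct pairs
$\beta_1,\ldots,\beta_m$ common to all leaves in $B$, such that $\alpha_i$ and
$\beta_i$ share exactly one point for every $i$.
\end{Definition}

We use the coupling with a random graph from \cite{BD}. Give the adjacencies of
the root the {\em tags} $1,\ldots,N$. At each event, pass the tags of the cut
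adjacencies to the rejoined ones in any order. The sets of tags that are cut then
form a Poisson process of total intensity $\Lambda N$. By the Poincar\'e
inequality for Poisson processes \cite[Chapter 18]{LP}, a count that changes by
at most $C$ when one event is added has variance at most $C^2\Lambda N$.

\begin{Lemma} \label{lem:wit}
With $\P$-probability tending to $1$, the data has at least $\gamma_eN/2$
witnesses for the split of $e$.
\end{Lemma}

\begin{proof}
Call an event on $e$ {\em isolated} if no other event in the tree cuts any of its
tags. An event cuts one of three given tags with probability at most $9/N$. By
the Mecke formula \cite[Chapter 4]{LP}, the expected number of isolated events on
$e$ is at least $\lambda_eN\exp(-9\Lambda)=\gamma_eN$. Adding an event changes
their number by at most $3$. So by Chebyshev's inequality there are at least
$\gamma_eN/2$ of them with probability tending to $1$.

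An isolated event replaces some adjacency $\alpha$ by an adjacency $\beta$ that
shares one point with it. Then $\alpha$ is present at all vertices on the root
side of $e$, and $\beta$ at all vertices on the other side. Different isolated
events involve disjoint sets of points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are finitely many trees, so we may fix $e$ and $T'$. Let $A|B$ be the split
of $e$ and write $\gamma=\gamma_e$. Choose $\eps>0$ with
$\gamma/13+2\eps<\gamma/12$, and put $\delta=\gamma/13+\eps$.

Since $A|B$ is not a split of $T'$, the subtrees of $T'$ spanned by $A$ and by
$B$ share an internal vertex $w$. So $w$ lies on the path between two leaves
$a,a'\in A$ and on the path between two leaves $b,b'\in B$. Let ${\cal H}$ be the
set of assignments $X'$ on $T'$ for which
\[
|(X'_a\cap X'_{a'})\setminus X'_w|\geq\gamma N/4
\quad\mbox{or}\quad
|(X'_b\cap X'_{b'})\setminus X'_w|\geq\gamma N/4.
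\]
By Lemma \ref{lem:repeat}, $\mu_{T'}({\cal H})\preceq N^{-\gamma N/12}$. A
matching cannot contain both pairs of a witness. Therefore, if $D$ has at least
$\gamma N/2$ witnesses for $A|B$, then every extension of $D$ to $T'$ belongs to
${\cal H}$.

Let ${\cal B}$ be the set of all $D$ that have at least $\gamma N/2$ witnesses
for $A|B$ and satisfy
\[
G(D)\leq N^{-s_T(D)+\eps N}
\quad\mbox{and}\quad
s_{T'}(D)\leq s_T(D)+\delta N.
\]
For $D\in{\cal B}$, let $X^D\in{\cal H}$ be an extension that attains
$s_{T'}(D)$. By (\ref{eq:lik}),
\[
\mu_T(D)\leq\frac{N^{(\eps+\delta)N-\len(X^D)}}{M}
\preceq N^{(\eps+\delta)N}\mu_{T'}(X^D).
\]
The assignments $X^D$ are distinct, so
\[
\mu_T({\cal B})\preceq N^{(\eps+\delta-\gamma/12)N}.
\]
The exponent is negative and linear in $N$. Hence the event $D\in{\cal B}$ is
negligible.

By Lemma \ref{lem:wit}, Theorem \ref{thm:term} and Lemma \ref{lem:dom}, the first
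two conditions in the definition of ${\cal B}$ hold with $\P$-probability tending
to $1$. So the third fails with $\P$-probability tending to $1$, which is the
claim for the DCJ score. Finally, by Proposition \ref{prop:inv},
\[
S_{T'}(D)\geq s_{T'}(D)>s_T(D)+\delta N\geq S_T(D)+\frac{\gamma N}{13}
\]
with $\P$-probability tending to $1$.
\end{proof}

\appendix

\section{The rank of the face equations} \label{app:rank}

Here we prove Lemma \ref{lem:rank}. It is known for several ensembles that the
rank of a sparse random matrix is asymptotically given by a matching number
\cite{BLS,CEGHR}. We need a different ensemble and a superexponential bound, so
we give a direct first moment argument over a large field.

Let $X\sim\mu_T$. At every vertex $v$, number the pairs of $X_v$ by
$[N]=\{1,\ldots,N\}$, uniformly and independently. The faces of $e=uv$ then form
a partition $\Pi_e$ of $\{u,v\}\times[N]$.

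We claim that the partitions $\Pi_e$ are independent, and that the law of each is
invariant under separate permutations of the two copies of $[N]$. Generate the
numbered matchings one at a time, starting from a root, and let $u$ be the parent
of $v$. The transition kernel commutes with permutations of the points, and these
act transitively on numbered matchings. So the conditional law of $\Pi_e$, given
everything generated before $v$, does not depend on the conditioning. This gives
independence, and it gives invariance at $u$. Invariance at $v$ holds because the
numbering at $v$ is uniform.

Fix a power $q$ of $2$. The face equations have $q^{\nul(X)}$ solutions over
$\F_q$. Let $y=(y(v,i))$ be an $\F_q$-valued array, indexed by all vertices $v$
and all $i\in[N]$, that vanishes at the leaves. Let $p_v$ be the empirical
distribution of $y(v,\cdot)$, and put
\[
w_v(\xi)=\min\{q,1/p_v(\xi)\},\qquad
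w(v,i)=w_v(y(v,i)),\qquad
w(C)=\max_{(v,i)\in C}w(v,i)
\]
for $\xi\in\F_q$ and for a face $C\in\Pi_e$. All these weights lie in $[1,q]$,
and $w(v,i)=1$ if $v$ is a leaf.

For $1\leq t<q$, let $U_t$ be the set of slots of weight greater than $t$. The
faces of weight greater than $t$ are exactly those in $\partial U_t$. Integrating
the inequality $|U_t|-|\partial U_t|\leq\dfc(X)$ against $dt/t$ gives
\[
\prod_{v,i}w(v,i)\leq q^{\dfc(X)}\prod_Cw(C).
\]
Summing over the solutions $y$ and using independence, we obtain
\begin{equation} \label{eq:moment}
\E\,q^{\nul(X)-\dfc(X)}\leq
\sum_y\prod_{v,i}\frac1{w(v,i)}\,
\prod_e\E\prod_{C\in\Pi_e}w(C)\,{\bf 1}\Big\{\sum_{(v,i)\in C}y(v,i)=0\Big\}.
\end{equation}

Consider the expectation that belongs to $e=uv$. By invariance, we may fix the
partition and permute the entries of $y(u,\cdot)$ and of $y(v,\cdot)$ uniformly.
A uniformly permuted vector with empirical distribution $p$ has the law of $N$
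independent samples from $p$, conditioned on having empirical distribution $p$.
This condition has probability at least $(N+1)^{-q}$ \cite[Section 11.1]{CT}. So,
at the cost of a factor $(N+1)^{2q}$, we may take all $2N$ entries to be
independent.

The faces are now independent. Bound $w(C)$ by the sum of the weights of the
entries of $C$, and consider the term of one entry, say at $v$. Given the other
entries, the equation of $C$ forces a value $\xi$ for this entry. So the term has
expectation at most $\max_\xi p_v(\xi)w_v(\xi)\leq1$. The face therefore
contributes a factor of at most $|C|\leq2^{|C|}$, and the expectation that
belongs to $e$ is at most $(N+1)^{2q}4^N$.

Next, $1/w_v(\xi)\leq p_v(\xi)+1/q$, and the right side sums to $2$ over $\xi$.
There are at most $(N+1)^q$ empirical distributions. So the sum of
$\prod_i1/w(v,i)$ over all vectors $y(v,\cdot)$ is at most $(N+1)^q2^N$. The tree
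has fewer internal vertices than edges, so (\ref{eq:moment}) is at most
$\big((N+1)^{3q}8^N\big)^{|\edges(T)|}$. By Markov's inequality,
\[
\mu_T\big(\nul(X)\geq\dfc(X)+\eps N\big)\leq
(N+1)^{3q|\edges(T)|}\big(8^{|\edges(T)|}q^{-\eps}\big)^N.
\]
Since $q$ can be taken arbitrarily large, the event is negligible. \qed

\section{Breakpoint parsimony is inconsistent} \label{app:bp}

We prove Proposition \ref{prop:bp}. Let $u$ be the neighbor of $1$ and $2$, and
let $v$ be the neighbor of $3$ and $4$, which is the root. All estimates below
hold with probability tending to $1$ for fixed $\eta$. The implied constants
depend only on $\lambda$.

\paragraph{Excess.}
Consider an extension of $D$ to any four-leaf tree. For a point $p$, let $k(p)$
be the number of edges along which the partner of $p$ changes. Let $l(p)$ be the
number of different partners of $p$ at the leaves, and put
$\ex(p)=k(p)+1-l(p)$. Deleting the $k(p)$ edges leaves $k(p)+1$ components, and
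the partner is constant on each. So $\ex(p)\geq0$. Moreover, $\ex(p)\geq1$ if
some partner occurs in two components, or occurs in the tree but at no leaf. The
total breakpoint length is $\frac12\sum_pk(p)$, and $l(p)$ depends only on $D$.
It therefore suffices to compare the sums $\sum_p\ex(p)$.

Call $p$ {\em clean} if no two leaves give it the same partner, except possibly
its partner in $X_v$. A pair that is shared by two leaves and is missing from
$X_v$ either lies in $X_u\setminus X_v$, or is missing at a vertex between the
two leaves. We have $|X_u\setminus X_v|=O(\eta^3N)$. So by Lemmas \ref{lem:dom}
and \ref{lem:repeat}, all but $O(\eta^3N)$ points are clean.

\paragraph{Sites.}
A {\em site} is a triple $(\alpha,\beta,\alpha')$ of distinct adjacencies of
$X_v$ with the following properties. One inversion on the edge $v4$ cuts $\alpha$
and $\beta$. One inversion on the edge $v3$ cuts $\beta$ and $\alpha'$. No other
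inversion on these two edges cuts any of the three tags. Different sites are
disjoint. The genome $X_3$ contains $\alpha$ and matches the points of $\beta$ to
those of $\alpha'$. The genome $X_4$ contains $\alpha'$ and matches the points of
$\beta$ to those of $\alpha$.

A site is {\em active} if
\begin{itemize}
\item its six points are clean,
\item $\beta\notin X_1\cup X_2$, and
\item the partners in $X_1$ and $X_2$ of the points of $\beta$ lie in pairs of
$X_3\cap X_4$.
\end{itemize}
An active site is {\em blocked} if $\alpha,\alpha'\in X_1\cup X_2$. It is
{\em special} if $\alpha\in X_1\setminus X_2$ and $\alpha'\in X_2\setminus X_1$.
Every special site is blocked. Let $N_b$ and $N_s$ be the numbers of blocked and
of special sites. We need two estimates.
\begin{enumerate}
\item[(a)] All but $O(\eta^3N)$ of the adjacencies of $X_v$ that occur at no leaf
are middle adjacencies of active sites.
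\item[(b)] $N_s\geq\kappa\eta^2N-O(\eta^3N)$, where
$\kappa=4e^{-4\lambda}(1-e^{-2\lambda})^4$.
\end{enumerate}

A given tag is cut a Poisson number of times on the edge $e$, with mean
$2\lambda_e$. Consider the tags that are cut on both $v3$ and $v4$. The expected
number of them that are not the middle of a site is $O(\eta^3N)$. Next condition
on $X_1$ and $X_2$, which are independent of the events on $v3$ and $v4$. Call
two distinct tags {\em neighbors} if a pair of $X_1\cup X_2$ joins their
adjacencies in $X_v$. Each tag has at most four neighbors. The expected number of
tags that are cut on both edges and have a neighbor that is cut on one of them is
$O(\eta^3N)$. Both counts change by $O(1)$ when an event is added on $v3$ or
$v4$, so they have variance $O(N)$. Together with the bound on the points that
are not clean, this gives (a).

For (b), count the sites with the following pattern. None of the three tags is
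cut on $uv$. The tag of $\alpha$ is cut on $u2$ but not on $u1$. The tag of
$\alpha'$ is cut on $u1$ but not on $u2$. The tag of $\beta$ is cut on both. This
count has mean $(\kappa\eta^2+O(\eta^3))N$ and variance $O(N)$. An inversion
recreates a given missing adjacency with probability at most $1/\binom N2$. So in
expectation only $O(1)$ adjacencies of $X_v$ are ever recreated. By (a), all but
$O(\eta^3N)$ of the counted sites are therefore special.

\paragraph{The true tree.}
We claim that every extension of $D$ to $T$ has $\sum_p\ex(p)\geq2N_b$. Let $y$
be the matching that it places at $v$, and consider a blocked site. The pair
$\alpha$ occurs at leaf $3$ and at leaf $1$ or $2$. So if $\alpha\notin y$, both
of its points have positive excess. The same holds for $\alpha'$.

Suppose then that $\alpha,\alpha'\in y$. Let $p\in\beta$, and let $p'$ be its
partner in $y$. Then $p'$ is not the partner of $p$ in $X_3$ or in $X_4$. If it
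is not the partner of $p$ in $X_1$ or in $X_2$ either, then $\ex(p)\geq1$.
Otherwise $p'$ lies in a pair of $X_3\cap X_4$, and this pair is missing from
$y$, so $\ex(p')\geq1$. Such a point $p'$ belongs to no site, and it is charged
only by its partner in $y$. Thus each blocked site accounts for two points of
positive excess, and no point is counted twice.

\paragraph{The tree $13|24$.}
Start by placing $X_v$ at both internal vertices. A clean point then has excess
$1$ if its adjacency in $X_v$ occurs at no leaf, and excess $0$ otherwise. Modify
the two internal matchings on the six points of each active site as follows.
\begin{itemize}
\item If $\alpha'\notin X_1\cup X_2$, copy $X_3$ to both internal vertices.
\item Otherwise, if $\alpha\notin X_1\cup X_2$, copy $X_4$ to both.
\item If the site is special, copy $X_3$ to the neighbor of $1$ and $3$, and copy
$X_4$ to the neighbor of $2$ and $4$.
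\end{itemize}
In the first two cases, every partner other than the copied one occurs at a
single leaf. So the six points have excess $0$. In the third case, the points of
$\alpha$ and $\alpha'$ have $k=2$ and $l=3$, and those of $\beta$ have $k=3$ and
$l=4$. So the excess is again $0$. By (a),
\[
\sum_p\ex(p)\leq2(N_b-N_s)+O(\eta^3N).
\]

The two internal matchings are contained in $H=X_v\cup X_3\cup X_4$. By Lemma
\ref{lem:cycles}, each forms $o(N)$ cycles with $\Gamma$. As in the proof of
Proposition \ref{prop:inv}, changing $o(N)$ pairs turns them into genomes. Using
(b), we conclude that
\[
B_T(D)-B_{13|24}(D)\geq N_s-O(\eta^3N)\geq\kappa\eta^2N-O(\eta^3N).
\]
For small $\eta$ this is at least $\kappa\eta^2N/2$. \qed

\section{Variants and limitations}

\subsection{Other scores and other models}

The proof of Theorem \ref{thm:main} applies to any score that lies between the
DCJ score and the inversion score on every tree. One example is DCJ parsimony in
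which each ancestor must be a single chromosome. The model of evolution enters
the proof only through Lemmas \ref{lem:dom} and \ref{lem:wit}. Hence consistency
holds for every random assignment of genomes that satisfies the domination bound
and has linearly many witnesses for each split.

\subsection{Growing trees and computation}

Our theorem concerns a fixed tree. The proof uses a factor $N^{-\gamma_eN/12}$ to
absorb factors that are exponential in $nN$. It therefore does not show that a
number of genes polynomial in $n$ suffices, and we leave that question open.

The theorem is also a statement about the criterion and not about a search
algorithm. The inversion score is NP-hard to compute already for three genomes
\cite{Cap}. However, since the margin is linear in $N$, exact optimization is not
needed. Any procedure that finds a tree whose score is within $o(N)$ of the
optimum recovers every split of $T$ with probability tending to $1$.

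\end{document}
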